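\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\B{{\mathbb B}}
\newcommand\kk{{\mathbf k}}
\newcommand\bb{{\mathbf b}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Wasserstein asymptotics for the empirical measure\\[2pt] of nonuniformly hyperbolic maps}

\bigskip\bigskip
\textbf{Abstract}
\end{center}
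We study the Wasserstein distance between the empirical measure of an orbit and the invariant measure, in every dimension $d\ge2$, for maps modelled by Young towers. If the return times have tails of order $1/\gamma$ with $\gamma<1-1/d$, this distance has the same asymptotics as for an independent sample, constant included. The threshold is optimal. At the threshold, we obtain a random limit given by a variational formula, which yields the limit law for the Bunimovich stadium.

\section{Introduction and notations}

Let $\T$ be a flat torus of dimension $d\ge2$, with distance $|x-y|$ and Lebesgue measure $dx$. Bounded subsets of $\R^d$ and bounded flat cylinders embed isometrically in such tori. Let $T$ be a map of a subset of $\T$, preserving a probability $\nu$, and let $\nu_n=n^{-1}\sum_{i=1}^n\delta_{T^i}$. We ask how fast the Wasserstein distance $W_1(\nu_n,\nu)$ tends to zero, when $T$ is modelled by a Young tower whose return time has tails $O(t^{-1/\gamma})$, with $\gamma\in(0,1)$.

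For maps of the interval, Dedecker and Merlev\`ede \cite{DM} obtained the optimal moment bounds, by viewing the empirical distribution function as a sum in a smooth Banach space. They point out that these bounds cannot persist in higher dimension. The inequalities of Chazottes and Gou\"ezel \cite{CG} and of Gou\"ezel and Melbourne \cite{GM} hold in any dimension, but control only the deviation of $W_1(\nu_n,\nu)$ from its mean. The lack of a good bound on the mean beyond dimension one is noted in the survey \cite{Ch}. Upper bounds are known for $\rho$-mixing sequences and for some Markov chains \cite{FG,Kl,Ri}, and planar quadratic matching of rapidly mixing samples is studied in \cite{CM}.

Much more is known for independent samples. Set $a_1=1$ and, for $n\ge2$,
\[
a_n=\sqrt{n\log n}\quad\text{if }d=2,\qquad a_n=n^{1-1/d}\quad\text{if }d\ge3 .
\]
For uniform points the distance is of order $a_n/n$; for $d=2$ this is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. For the existence of a limit when $d\ge3$, see \cite{DY,BB,GT,HW}. In the plane, exact asymptotics were obtained recently by Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT}; see also \cite{HWWM}.

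In this paper we obtain exact asymptotics for orbits. Let $\rho$ be the density of the absolutely continuous part of $\nu$. The only regularity we require of $\nu$ is that its logarithmic energy
\begin{equation}\label{energy}
{\mathcal E}(\nu)=\iint\Big(1+\log_+\frac1{|x-y|}\Big)\nu(dx)\nu(dy)
\end{equation}
be finite, which holds for instance if $\nu$ has a density in ${\mathbb L}^p$ for some $p>1$. The map may be invertible or not. There are three regimes.

If $\gamma<1-1/d$, we prove in Theorem \ref{sub} that
\begin{equation}\label{main}
\frac n{a_n}W_1(\nu_n,\nu)\longrightarrow\kappa_d\int\rho^{1-1/d}dx ,
\end{equation}
where $\kappa_d$ is the constant of the independent case. For $d\ge3$, this range contains long-range dependent systems, for which the central limit theorem fails.

If $\gamma=1-1/d$, the few long excursions of the orbit cost as much as its microscopic irregularities. Under a geometric condition on the excursions, Theorem \ref{crit} shows that the left-hand side of \eqref{main} converges in distribution to $\Lambda_\rho(\zeta)$. Here $\zeta(\varphi)$ is the limit of the normalized Birkhoff sums of $\varphi$, and
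\begin{equation}\label{Lambda}
\Lambda_\rho(\zeta)=\sup_{{\rm Lip}(\varphi)\le1}\Big\{\zeta(\varphi)+\int\rho^{1-1/d}\,v_d(\nabla\varphi)\,dx\Big\},
\end{equation}
for a universal concave function $v_d$ on the unit ball, with $v_d(0)=\kappa_d$. The stadium billiard falls exactly in this regime (Corollary \ref{stadium}).

If $\gamma>1-1/d$, only the long excursions remain, and the rate is $n^{\gamma-1}$ (Theorem \ref{super}).

In the plane, $v_2$ is explicit. It is built from the following lemma, whose proof is given in the Appendix.

\begin{Lemma}\label{ode}
The equation $w'(r)=-(2\int_0^rt\,w(t)^{-2}dt)^{1/2}$, $w(0)=1$, has a positive solution on a bounded interval $[0,r_*)$, with $w(r)\to0$ as $r\to r_*$. The function
\[
v_2(z)=\frac{w(r_*|z|)}{2\sqrt\pi\,r_*},\qquad |z|\le1,
\]
is smooth in the open disc, where $D^2v_2$ is negative definite and $16\pi^2v_2^2\det D^2v_2=1$. As $|z|\to1$, $|\nabla v_2|$ and both eigenvalues of $-D^2v_2$ tend to infinity.
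\end{Lemma}

The proofs proceed as follows. In Section 2, moment bounds at each spatial scale show that long excursions matter only at macroscopic scales. In Section 3, we show that the short excursions look like a Poisson process around one or two typical points, and that this weak information already determines the transport cost. Section 4 contains the results for dynamical systems.

Several ideas come from earlier work. The comparison with the Coulomb field follows \cite{AST}. The construction of test functions scale by scale goes back to \cite{AKT}. We claim no novelty for the independent case, nor for the computation of the planar constant by optimizing across scales, for which we refer to \cite{AGGT,HWWM}; we give a full proof of the version that we need. We also use the decomposition of stationary fields from homogenization theory \cite{JKO}, and a scalar form of M\"uller's truncation theorem \cite{Mu}. Poisson laws for visits to small balls are classical for Young towers, see \cite{CC,PS}.

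For a finite signed measure $\xi$ on $\T$, let
\[
\|\xi\|=\sup\Big\{\xi(\varphi):{\rm Lip}(\varphi)\le1,\ \int\varphi\,dx=0\Big\},
\]
so that $W_1(\nu_n,\nu)=\|\nu_n-\nu\|$. Let $\B$ be the separable Banach space obtained by completion, multiples of $dx$ being identified with $0$. Its elements act on Lipschitz functions modulo constants. We write $\|\cdot\|_p$ for the norm of ${\mathbb L}^p(dx)$, and $|D|$ for the volume of $D$. For a vector field $\bb$, one has $\|\dv\bb\|\le\|\bb\|_1$.

Fix a smooth radial probability density $\eta$ supported in the unit ball, and set $\eta_r=r^{-d}\eta(\cdot/r)$ and $\sigma_r=\eta_r*\eta_r$. Fix also $r_0<1/4$ so small that balls of radius $4r_0$ embed in $\T$. For $r\le r_0$,
\begin{equation}\label{smooth}
\|\xi-\xi*\sigma_r\|\le2r|\xi|(\T),\qquad \|\xi*\sigma_r\|+|\xi(\T)|\le C\|\xi*\eta_r\|_1 .
\end{equation}
Convolution by $\sigma_r$ is a contraction of $\B$, so $\zeta*\sigma_r\to\zeta$ as $r\to0$ for every $\zeta\in\B$. Constants $C$ may change from line to line and never depend on $n$. We write $x_n\ll y_n$ for $x_n\le Cy_n$.

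\section{Moment bounds for sums of random measures}

Let $(\omega_j)_{j\in{\mathbb Z}}$ be a stationary sequence, and ${\mathcal F}_a^b=\sigma(\omega_j,a\le j\le b)$. Let $R_j=R(\omega_j)$ be integrable positive integers; we write $R$ for $R_0$. Consider random measures
\[
\mu_j=\sum_{0\le\ell<R_j}\delta_{X_{j,\ell}}
\]
on $\T$, where $(X_{j,\ell})_\ell$ is a fixed function of $(\omega_{j+i})_{i\in\mathbb Z}$. We assume that, for some $\theta\in(0,1)$:
\begin{itemize}
\item[(A1)] $|\PP(A\cap B)-\PP(A)\PP(B)|\le C\theta^k\PP(A)\PP(B)$ for $k\ge1$, $A\in{\mathcal F}_{-\infty}^0$ and $B\in{\mathcal F}_k^\infty$.
\item[(A2)] For each $l\ge0$, every $X_{j,\ell}$ is within distance $C\theta^l$ of an ${\mathcal F}_{j-l}^{j+l}$-measurable point. We denote by $\mu_j^{(l)}$ the measure built on these points.
\item[(A3)] The points $X_{j,\ell}$ are almost surely distinct, and $\lambda=\E\mu_0$ satisfies ${\mathcal E}(\lambda)<\infty$.
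\end{itemize}
By (A1), the joint law of $(\omega_j)_{j\le0}$ and $(\omega_j)_{j\ge k}$ has a density within $C\theta^k$ of $1$ with respect to the product of the two laws.

We shall use the tail condition
\begin{equation}\label{tail}
\PP(R>t)\le Ct^{-1/\gamma},\qquad t>0,
\end{equation}
and, in the critical case, a condition saying that the points of $\mu_0$ can pile up only near a thin set:
\begin{itemize}
\item[(N)] There exist $\alpha>0$, a compact set $\mathcal N$ whose $\delta$-neighbourhood has volume $O(\delta^\alpha)$, and a variable $H$ with $\E(HR)<\infty$, such that $\mu_0(B(x,s))\le H$ whenever $s\le r_0$ and ${\rm dist}(x,{\mathcal N})\ge s^\alpha$.
\end{itemize}
Here $r_0$ may be decreased if necessary. The three regimes are:
\begin{itemize}
\item[(a)] $\E R^2<\infty$, or $d\ge3$ and \eqref{tail} holds for some $\gamma<1-1/d$. We set $b_n=a_n$.
\item[(b)] \eqref{tail} holds with $\gamma=1-1/d$, and (N) holds. We set $b_n=a_n$.
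\item[(c)] \eqref{tail} holds for some $\gamma\in(1-1/d,1)$. We set $b_n=n^\gamma$.
\end{itemize}
For $I\subset{\mathbb N}$ and a finite set $J\subset{\mathbb Z}$, let
\[
\mu_j^I=\one_{R_j\in I}\,\mu_j,\qquad\lambda^I=\E\mu_0^I,\qquad\Sigma_J^I=\sum_{j\in J}(\mu_j^I-\lambda^I).
\]
The superscript is omitted if $I=\mathbb N$, and written $\le M$ or $>M$ for the corresponding sets of integers. The subscript $n$ stands for $J=\{0,\dots,n-1\}$.

\begin{Theorem}\label{moment}
The following bounds hold uniformly over sets $J$ with at most $n$ elements.
\begin{enumerate}
\item In the three regimes, $\E\|\Sigma_J\|+\E|\Sigma_J(\T)|\ll b_n$. For fixed $\varepsilon\le r_0$, $\E\|\Sigma_J*\eta_\varepsilon\|_1$ is $O(b_n)$, and it is $o(b_n)$ in regime {\rm(a)}.
\item Let $\Delta(M,\varepsilon)=\limsup_n\sup_Jb_n^{-1}\E\|\Sigma_J^{>M}-\Sigma_J^{>M}*\sigma_\varepsilon\|$. In regimes {\rm(a)} and {\rm(b)}, $\Delta(M,\varepsilon)\to0$ as $M\to\infty$ and $\varepsilon\to0$. In regime {\rm(c)}, $\Delta(0,\varepsilon)\to0$ as $\varepsilon\to0$.
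\end{enumerate}
\end{Theorem}

The proof uses two lemmas. The first one says that dependence adds only a bounded term to the variance, at every scale. Let $c_I(r)=\lambda^I\otimes\lambda^I(|x-y|\le r)$.

\begin{Lemma}\label{L2}
For $k\ge1$ and $r>0$,
\begin{equation}\label{pairs}
\E\,\mu_0^I\otimes\mu_k^I(|x-y|\le r)\le Cc_I(r+C\theta^{k/3}).
\end{equation}
Let $f$ be smooth and supported in $B(0,r)$, $r\le2r_0$, with $\|f\|_2\le1$ and $\|\nabla f\|_2\le r^{-\beta}$ for some $\beta\ge1$. Then, for any Borel set $D$,
\begin{equation}\label{var}
\E\|f*\Sigma_J^I\|^2_{{\mathbb L}^2(D)}\le{\rm Card}(J)\Big(\E\|f*\mu_0^I\|^2_{{\mathbb L}^2(D)}+C_\beta\,{\mathcal E}(\lambda^I)\Big).
\end{equation}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{L2}.} Let $l=[k/3]$. The windows $[-l,l]$ and $[k-l,k+l]$ are at distance at least $\max(1,k/3)$. Replace the measures by their approximations of order $l$, bound the joint law by $C$ times the product law, and undo the approximations. This gives \eqref{pairs}.

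Let $U_j=f*\mu_j^I$, viewed in ${\mathbb L}^2(D)$, and $\Gamma_k=\E\langle U_0,U_k\rangle-\langle\E U_0,\E U_0\rangle$. Since $\langle|f(\cdot-x)|,|f(\cdot-y)|\rangle\le\one_{|x-y|\le2r}$, Inequality \eqref{pairs} gives
\[
|\Gamma_k|\le Cc_I(4r)+Cc_I(C\theta^{k/3}).
\]
On the other hand, $U_j$ has norm at most $R_j\one_{R_j\in I}$, and its approximation of order $l$ differs from it by at most $Cr^{-\beta}\theta^lR_j\one_{R_j\in I}$. Applying (A1) to the approximations, and to the product $R_0R_k$ in the error terms, we get
\[
|\Gamma_k|\le Cr^{-\beta}\theta^{k/3}\lambda^I(\T)^2 .
\]
Use the first bound for $k\le3\beta\log r/\log\theta$, and the second for larger $k$. The three quantities $c_I(4r)\log(1/r)$, $\sum_kc_I(C\theta^{k/3})$ and $\lambda^I(\T)^2$ are at most $C{\mathcal E}(\lambda^I)$. Hence $\sum_{k\ge1}|\Gamma_k|\le C_\beta{\mathcal E}(\lambda^I)$, which proves \eqref{var}. $\lozenge$

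\medskip

Let $\tilde\eta=2\dv(y\,\eta(y))$ and $\tilde\eta_s=s^{-d}\tilde\eta(\cdot/s)$, so that $-s\partial_s\sigma_s=\eta_s*\tilde\eta_s$. For a finite union $S$ of compact intervals of $(0,r_0]$, set
\[
\xi_S=\int_S\xi*\eta_s*\tilde\eta_s\,\frac{ds}s .
\]
In particular, $\xi_{[r',r]}=\xi*\sigma_{r'}-\xi*\sigma_r$.

\begin{Lemma}\label{scales}
For any measurable family of sets $(D_s)$ and any Lipschitz function $\varphi$,
\[
|\xi_S(\varphi)|\le C\|\nabla\varphi\|_2\Big(\int_Ss\,\|\xi*\eta_s\|^2_{{\mathbb L}^2(D_s^c)}ds\Big)^{1/2}+C\|\nabla\varphi\|_\infty\int_S\|\xi*\eta_s\|_{{\mathbb L}^1(D_s)}ds .
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{scales}.} We have $\xi_S(\varphi)=\int_S\int(\xi*\eta_s)(\varphi*\tilde\eta_s)\,dx\,ds/s$. The function $\tilde\eta$ is radial with zero integral, so $|\varphi*\tilde\eta_s|\le Cs\|\nabla\varphi\|_\infty$. We use this on $D_s$. Its Fourier transform at $\chi$ is $O(\min(|\chi|^2,1))$, so Plancherel's formula gives $\int_Ss^{-3}\|\varphi*\tilde\eta_s\|_2^2ds\le C\|\nabla\varphi\|_2^2$. We use this and the Cauchy--Schwarz inequality on $D_s^c$. $\lozenge$

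\medskip

\noindent{\bf Proof of Theorem \ref{moment}.} Let $n^{-1/d}\le s\le r_0$. Since $\eta_s*\mu_0$ has integral $R$ and is bounded at $x$ by $Cs^{-d}\mu_0(B(x,s))$, Lemma \ref{L2} gives
\begin{equation}\label{e2}
\E\|\Sigma_J^I*\eta_s\|^2_{{\mathbb L}^2(D)}\le Cns^{-d}\Big(\E\big(R\one_{R\in I}\sup_{x\in D}\mu_0(B(x,s))\big)+{\mathcal E}(\lambda^I)\Big).
\end{equation}
Apply this to $I\cap[0,t]$, and bound the remaining terms by their mass. We obtain
\[
\E\|\Sigma_J^I*\eta_s\|_{{\mathbb L}^1(D)}\le2n\E(R\one_{R>t})+C\Big(|D|ns^{-d}\big(1+\E(R^2\one_{R\le t})\big)\Big)^{1/2}.
\]
Under \eqref{tail}, take $t=(ns^d/|D|)^\gamma$ if $\gamma>1/2$, and $t=\sqrt n$ if $\gamma=1/2$. In both cases $t$ is bounded below, and
\begin{equation}\label{e1}
\E\|\Sigma_J^I*\eta_s\|_{{\mathbb L}^1(D)}\le
\begin{cases}
Cn^\gamma(|D|s^{-d})^{1-\gamma}&\text{if }\gamma>1/2,\\
C\sqrt n+C(|D|s^{-d}n\log n)^{1/2}&\text{if }\gamma=1/2.
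\end{cases}
\end{equation}
In the second case of (a), we may increase $\gamma$ so that $\gamma>1/2$. Taking $s=\varepsilon$ and $D=\T$ in \eqref{e2} or \eqref{e1} proves the assertions on $\Sigma_J*\eta_\varepsilon$.

Let now $I=\{k:k>M\}$ and $s_n=Kn^{-1/d}$, with $K=1$ unless otherwise stated. By \eqref{smooth},
\[
\E\|\Sigma_J^I-\Sigma_J^I*\sigma_{s_n}\|\le4Kn^{1-1/d}\,\E(R\one_{R>M}).
\]
It remains to bound $Q=\E\|(\Sigma_J^I)_{[s_n,\varepsilon]}\|$, which we do by Lemma \ref{scales}. Note that $n\int_{s_n}^{\varepsilon}s^{1-d}ds\ll a_n^2$.

If $\E R^2<\infty$, take $D_s=\emptyset$. By \eqref{e2}, $Q\le Ca_n(\E(R^2\one_{R>M})+{\mathcal E}(\lambda^{>M}))^{1/2}$.

In the second case of (a), take $D_s=\T$ and any $K\ge1$. Since $d(1-\gamma)>1$, \eqref{e1} gives $Q\le Ca_nK^{1-d(1-\gamma)}$. Here one lets $M\to\infty$ first, and then $K\to\infty$.

In regime (c), the same choice of $D_s$ gives $Q\le Cn^\gamma\varepsilon^{1-d(1-\gamma)}$. Moreover $n^{1-1/d}=o(n^\gamma)$.

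In regime (b), take $D_s=\{x:{\rm dist}(x,{\mathcal N})<s^\alpha\}$, so that $|D_s|\le Cs^{\alpha^2}$. Using \eqref{e2} on $D_s^c$ and \eqref{e1} on $D_s$, we get
\[
Q\le Ca_n\big(\E(HR\one_{R>M})+{\mathcal E}(\lambda^{>M})\big)^{1/2}+Ca_n\big(\varepsilon+\varepsilon^{\alpha^2/d}\big).
\]
Since ${\mathcal E}(\lambda^{>M})\to0$ by dominated convergence, Item 2 follows. The same bounds with $M=0$ and $\varepsilon=r_0$, together with \eqref{smooth}, complete the proof of Item 1. $\lozenge$

\section{A limit theorem for sums of bounded random measures}

Let $\kk(y)=-y/(|S^{d-1}||y|^d)$ be the Coulomb kernel, so that $-\dv\kk=\delta_0$.

We first define $v_d$ for $d\ge3$. Let $\mathcal P$ be a Poisson process of intensity $1$ on $\R^d$, minus its mean. Since $\kk\in{\mathbb L}^1+{\mathbb L}^2$, the vector $F^\infty=\kk*{\mathcal P}(0)$ is well defined, integrable and centered. A \emph{cylinder field} is a random function $x\mapsto\Psi(f*{\mathcal P}(x))$, where $f\in C_c^\infty(\R^d,\R^m)$ for some $m$, and $\Psi$ is real-valued and bounded with all its derivatives. Let $\mathcal G$ be the closure in ${\mathbb L}^2$ of the space of vectors $\nabla p(0)$, where $p$ is a cylinder field. For $|z|\le1$, set
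\begin{equation}\label{vd}
v_d(z)=\max\big\{\E(F^\infty\cdot V):V\in{\mathcal G},\ |z+V|\le1\text{ a.s.}\big\}.
\end{equation}
This function is concave and nonnegative, and it is even by the symmetry $x\mapsto-x$. It is upper semicontinuous by weak-$*$ compactness, and it vanishes on the sphere because $V$ is centered. Hence it is continuous. In every dimension $d\ge2$, we therefore have $\kappa_d:=v_d(0)=\max v_d$.

In this section, $M$ is fixed and $\mu_j,\lambda,\Sigma_n,c(r)$ stand for the quantities associated with $I=\{1,\dots,M\}$. We denote by $\varrho$ the density of the absolutely continuous part of $\lambda$.

\begin{Theorem}\label{bounded}
Assume {\rm(A1)--(A3)}. For any compact set ${\mathcal C}\subset\B$,
\[
\lim_{n\to\infty}\E\sup_{\zeta\in\mathcal C}\Big|\,\|a_n^{-1}\Sigma_n+\zeta\|-\Lambda_\varrho(\zeta)\Big|=0 .
\]
\end{Theorem}

\begin{Remark}
Independent uniform points satisfy the assumptions, with $R=1$. Since $\Lambda_\varrho(0)=\kappa_d\int\varrho^{1-1/d}$, the number $\kappa_d$ is the constant of the independent problem, and in particular it is positive. The uniformity in $\zeta$ will allow us to take $\zeta$ random and dependent on $\Sigma_n$.
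\end{Remark}

\subsection{Local laws}

Let $e(t)=\exp(it)-1-it$. A sequence of kernels $f_n\in C_c^\infty(\R^d,\R^m)$ is called \emph{admissible} if the two following conditions hold.
\begin{enumerate}
\item For some $a,\beta>0$ and all large $n$, $f_n$ is supported in $B(0,n^{-a})$, $\|f_n\|_2\le Cn^{-1/2}$ and $\|\nabla f_n\|_\infty\le n^\beta$.
\item There are laws $(P_u)_{u\ge0}$ on $\R^m$, weakly continuous in $u$ and with second moments at most $Cu$, such that for almost every $x$ the function
$t\mapsto\exp(n\int e(t\cdot f_n(x-y))\lambda(dy))$ converges pointwise to the characteristic function of $P_{\varrho(x)}$.
\end{enumerate}
The second condition involves only $\lambda$. It describes the limit that $G_n=f_n*\Sigma_n$ would have at $x$ if the points formed a Poisson process. We write $\E_u$ for the expectation when $G$ has law $P_u$. By Lemma \ref{L2}, $\E\|G_n\|_2^2\le C$.

\begin{Proposition}\label{local}
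If $(f_n)$ is admissible and $\Theta$ is continuous, with $|\Theta(x,g)|\le C(1+|g|)$, then
\[
\int\Theta(x,G_n(x))\,dx\longrightarrow\int\E_{\varrho(x)}\Theta(x,G)\,dx\quad\text{in }{\mathbb L}^1(\PP).
\]
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{local}.} Let $r=n^{-a}$, and take an integer $l$ of order $\log n$ with $n^{\beta+1}\theta^l\to0$. Since ${\mathcal E}(\lambda)<\infty$, we have $c(4r)\log n\to0$. So we can choose $L\le\log^2n$ with $L/l\to\infty$ and $Lc(4r)\to0$.

Consider the pairs of distinct points of $\mu_0+\dots+\mu_{L-1}$ at distance at most $2r$. Their expected number is $o(L)$. Indeed, for fixed $k_0$, the pairs whose indices $j$ differ by at most $k_0$ contribute $o(L)$, by (A3) and dominated convergence. By \eqref{pairs}, the other pairs contribute at most $CL(Lc(4r)+\sum_{k>k_0}c(C\theta^{k/3}))$, and this series converges.

Fix $t,t'\in\R^m$, and for $x,x'\in\T$ let $g(y)=t\cdot f_n(x-y)+t'\cdot f_n(x'-y)$. Since $\|f_n\|_1^2\le Cr^d/n$,
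\begin{equation}\label{gg}
\iint|g(y)||g(y')|\,dx\,dx'\le\frac Cn\big(\one_{|y-y'|\le2r}+r^d\big).
\end{equation}
In $\{0,\dots,n-1\}$, select $K\sim n/L$ blocks of length $L$, separated by gaps of length $3l$. There are $o(n)$ other indices, so by Lemma \ref{L2} their contribution to $\Sigma_n(g)$ tends to $0$ in ${\mathbb L}^2(\PP\otimes dx\,dx')$. Replacing each $\mu_j$ by $\mu_j^{(l)}$ changes the sum by $O(n^{\beta+1}\theta^l)$. After this replacement, the blocks are independent up to $O(n\theta^l)$ in total variation. Undoing the replacement in each block, we find that
\[
\E\exp(i\Sigma_n(g))-(1+z)^K\to0\quad\text{in measure on }\T^2,\qquad\text{where }z=\E\,e(\Sigma_L(g)).
\]
The identity $e(s+s')-e(s)-e(s')=(\exp(is)-1)(\exp(is')-1)$ gives
\[
\Big|e\Big(\sum_ks_k\Big)-\sum_ke(s_k)\Big|\le\sum_{k<k'}|s_k||s_{k'}|.
\]
Apply this to the values of $g$ at the points $y$ of a block, together with the number $-L\lambda(g)$. It follows that
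\[
|z-L\lambda(e\circ g)|\le\E\sum_{y\ne y'}|g(y)||g(y')|+2L^2\lambda(|g|)^2 .
\]
By \eqref{gg} and the count of close pairs,
\[
K\iint|z-L\lambda(e\circ g)|\,dx\,dx'\le\frac CL\big(o(L)+L^2c(2r)+L^2r^d\big)\to0 .
\]
Moreover $n\lambda(|e\circ g|)\le n\lambda(g^2)$ is bounded in ${\mathbb L}^1(dx\,dx')$. Since $K\to\infty$, we conclude that
\[
\E\exp(i\Sigma_n(g))-\exp(n\lambda(e\circ g))\to0\quad\text{in measure}.
\]
If $x\ne x'$, the two terms of $g$ have disjoint supports for large $n$, and the last exponential factorizes. By Fubini's theorem, every subsequence has a further subsequence along which, for almost all $(x,x')$, the characteristic functions converge for almost all $(t,t')$. Along it, the law of $(G_n(x),G_n(x'))$ tends to $P_{\varrho(x)}\otimes P_{\varrho(x')}$.

For bounded $\Theta$, the mean of $\int\Theta(x,G_n(x))dx$ thus converges to the announced limit, and its variance tends to $0$. The general case follows by truncation, since $\E\|G_n\|_2^2\le C$. $\lozenge$

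\subsection{Correctors}

Let $\mathcal K$ be a class of admissible sequences, stable under concatenation of coordinates. A \emph{local field} is a sequence $V_n=\Psi(f_n*\Sigma_n)$, where $(f_n)\in\mathcal K$ and $\Psi:\R^m\to\R^d$ is continuous with at most linear growth. We write $V=\Psi(G)$ for its limit. Finitely many local fields have a joint limit, to which Proposition \ref{local} applies.

We say that $V_n$ is a \emph{gradient} if there are smooth random functions $p_n$ such that $p_n$ and $V_n-\nabla p_n$ tend to $0$ in ${\mathbb L}^1(\PP\otimes dx)$. We say that it is a \emph{curl} if there are smooth antisymmetric matrix fields $Q_n$ such that $Q_n$ and $V_n-\dv Q_n$ tend to $0$ in that space.

Fix $q\in(1,d/(d-1))$. Let $\Pi$ be the projection of $\R^d$ on the closed unit ball, and let
\[
\Phi_u(y)=\max_{|z|\le1}\big(y\cdot z+u^{1-1/d}v_d(z)\big).
\]

\begin{Proposition}\label{corr}
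For each $\delta>0$, there exist a class $\mathcal K$ and a smooth local field $F_n$ with the following properties.
\begin{enumerate}
\item $\limsup_n\E\|a_n^{-1}\Sigma_n+\dv F_n\|\le\delta$ and $\limsup_n\E\|F_n\|_q^q\le C$, where $C$ does not depend on $\delta$.
\item For any $u\ge0$ and $y\in\R^d$, there is a curl $V_n$ such that $\E_u|y+F+V|<\Phi_u(y)+\delta(1+u)$.
\item For any $u\ge0$ and $|z|\le1$, there is a gradient $V_n$, whose limit is centered for every value of the parameter, such that
\[
\E_u(|z+V|-1)_+<\delta,\qquad\E_u\big(F\cdot\Pi(z+V)\big)>u^{1-1/d}v_d(z)-\delta(1+u).
\]
\end{enumerate}
\end{Proposition}

This proposition is proved in the Appendix, as is the next lemma.

\begin{Lemma}\label{trunc}
Let $\varepsilon\in(0,1/2)$ and let $\varphi$ be smooth on $\T$. There is a $(1+4\varepsilon)$-Lipschitz function equal to $\varphi$ outside a set of volume at most $C_\varepsilon\int(|\nabla\varphi|-1)_+dx$.
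\end{Lemma}

\subsection{Proof of Theorem \ref{bounded}}

The norm and $\Lambda_\varrho$ are $1$-Lipschitz in $\zeta$. So it suffices to treat a single $\zeta$, with a smooth density of integral zero. Let $\bb$ be any smooth field with $-\dv\bb=\zeta$, and let $F_n$ be given by Proposition \ref{corr}. By Item 1, we may replace $\|a_n^{-1}\Sigma_n+\zeta\|$ by $\|\dv(\bb+F_n)\|$, up to an error $\delta+o(1)$ in ${\mathbb L}^1(\PP)$.

\smallskip
\noindent\emph{Upper bound.} For a given $V$, the strict inequality of Item 2 holds on an open set of parameters $(u,y)$. Hence there are countably many curls $V_n^i$, and a Borel partition $(E_i)$ of $\T$, such that this inequality holds with $V^i$ at $(\varrho(x),\bb(x))$ for all $x\in E_i$. Take smooth functions $\chi_1,\dots,\chi_{i_0}$. By antisymmetry, the field
\[
\bb+F_n+\dv\Big(\sum_{i\le i_0}\chi_iQ_n^i\Big)
\]
has the same divergence as $\bb+F_n$, so its ${\mathbb L}^1$-norm bounds $\|\dv(\bb+F_n)\|$. This field equals $\bb+F_n+\sum\chi_iV_n^i+o(1)$ in ${\mathbb L}^1(\PP\otimes dx)$. By Proposition \ref{local}, its ${\mathbb L}^1$-norm converges to
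\[
\int\E_{\varrho(x)}\Big|\bb(x)+F+\sum_{i\le i_0}\chi_i(x)V^i\Big|\,dx .
\]
Let $\chi_i\to\one_{E_i}$ boundedly and almost everywhere, and then $i_0\to\infty$. The upper limit of this integral is at most $\int\Phi_\varrho(\bb)dx+C\delta$. As $\delta$ is arbitrary,
\[
\E\Big(\|a_n^{-1}\Sigma_n+\zeta\|-\int\Phi_\varrho(\bb)\,dx\Big)_+\to0 .
\]
We now optimize in $\bb$. The fields $z$ with $|z|\le1$ form a weakly compact convex subset of ${\mathbb L}^2$, on which $z\mapsto\int\varrho^{1-1/d}v_d(z)dx$ is concave and weakly upper semicontinuous. By the minimax theorem,
\[
\inf_\bb\int\Phi_\varrho(\bb)\,dx=\max_z\,\inf_\bb\int\big(\bb\cdot z+\varrho^{1-1/d}v_d(z)\big)dx .
\]
The inner infimum is $-\infty$ unless $z$ is orthogonal to all smooth divergence-free fields, that is, unless $z=\nabla\varphi$ for a $1$-Lipschitz function $\varphi$. So the right-hand side equals $\Lambda_\varrho(\zeta)$.

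\smallskip
\noindent\emph{Lower bound.} By mollification, the supremum in \eqref{Lambda} may be restricted to smooth functions. Fix such a $\varphi$. Repeat the above construction with Item 3 at the parameters $(\varrho(x),\nabla\varphi(x))$, and set $\varphi_n=\varphi+\sum_{i\le i_0}\chi_ip_n^i$. Then $\nabla\varphi_n=\nabla\varphi+\sum\chi_iV_n^i+o(1)$ in ${\mathbb L}^1(\PP\otimes dx)$. Note also that Item 3 implies $|\E_u\Pi(z+V)-z|<\delta$.

For a suitable choice of $i_0$ and of the $\chi_i$, Proposition \ref{local} therefore gives
\[
\limsup_n\E\int(|\nabla\varphi_n|-1)_+dx\le C\delta ,
\]
and shows that $\int(\bb+F_n)\cdot\Pi(\nabla\varphi_n)dx$ converges in ${\mathbb L}^1(\PP)$ to a constant larger than
\[
\zeta(\varphi)+\int\varrho^{1-1/d}v_d(\nabla\varphi)\,dx-C\delta .
\]
The term $o(1)$ is harmless here, because $\Pi$ is bounded and Lipschitz and $F_n$ is bounded in ${\mathbb L}^q$.

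Let $\tilde\varphi_n$ be given by Lemma \ref{trunc}. Almost everywhere, $|\nabla\tilde\varphi_n-\Pi(\nabla\varphi_n)|$ is at most $4\varepsilon$ outside the exceptional set, and at most $4$ on it. Hence
\[
(1+4\varepsilon)\|\dv(\bb+F_n)\|\ge\int(\bb+F_n)\cdot\nabla\tilde\varphi_n\,dx\ge\int(\bb+F_n)\cdot\Pi(\nabla\varphi_n)\,dx-\epsilon_n ,
\]
where $\epsilon_n\ge0$ and, by H\"older's inequality, $\limsup\E\epsilon_n\le C\varepsilon+C_\varepsilon\delta^{1-1/q}$. Let $\delta\to0$, then $\varepsilon\to0$, and take the supremum in $\varphi$. $\lozenge$

\section{The empirical measure of nonuniformly hyperbolic maps}

\subsection{Maps modelled by Young towers}

We use the towers of Young \cite{Y98,Y99}, in a form which includes the invertible case (compare \cite{FV}, Section 3). Let $T$ be a measurable map of a Borel set ${\mathcal X}\subset\T$. Let $Y\subset\mathcal X$ carry a probability $m$ and a countable partition. Let $R:Y\to\{1,2,\dots\}$ be integrable and constant on partition elements, and suppose that $T_Y=T^R$ maps $Y$ into itself and preserves $m$. Denote by $\omega_j(y)$ the element containing $T_Y^jy$. We say that $T$ is modelled by a Young tower if, for some $\theta\in(0,1)$ and all $k\ge0$:
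\begin{enumerate}
\item The conditional probability of $\omega_0$ given $(\omega_j)_{j\ge1}$ is positive, and its logarithm varies by at most $C\theta^k$ among sequences with the same $\omega_0,\dots,\omega_k$.
\item If $\omega_j(y)=\omega_j(y')$ for $0\le j\le2k$, then $|T^\ell T_Y^ky-T^\ell T_Y^ky'|\le C\theta^k$ for $0\le\ell<R(T_Y^ky)$.
\end{enumerate}
The first item says that the symbolic dynamics is Gibbs--Markov with full branches. The tower is called \emph{expanding} if equality of $\omega_0,\dots,\omega_k$ implies $|T^\ell y-T^\ell y'|\le C\theta^k$ for $0\le\ell<R(y)$.

With $\bar R=\int R\,dm$, the invariant probability is
\[
\nu=\frac1{\bar R}\int\sum_{0\le\ell<R(y)}\delta_{T^\ell y}\;m(dy).
\]
\emph{We assume from now on that $T$ is modelled by a Young tower and that ${\mathcal E}(\nu)<\infty$.}

Let $(y_j)_{j\in\mathbb Z}$ be the natural extension of $(T_Y,m)$, and $X_{j,\ell}=T^\ell y_j$. Thus $\mu_j$ is the occupation measure of the $j$-th excursion, and $\lambda=\bar R\nu$. Condition (A1) is a standard consequence of Item 1 (see \cite{AD}), and (A2) follows from Item 2. In particular $y_0$ is a function of the mixing sequence $(\omega_j)$, so $\nu$ is ergodic. Since $\nu$ has no atom, almost no orbit is eventually periodic, and (A3) holds. Conditions \eqref{tail} and (N) now refer to these excursions.

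\subsection{Limit theorems for the Wasserstein distance}

All statements are under $\nu$. Recall that $\rho$ is the density of the absolutely continuous part of $\nu$.

\begin{Theorem}\label{sub}
Assume that \eqref{tail} holds for some $\gamma<1-1/d$, or that $R$ is square integrable. Then
\[
\frac n{a_n}W_1(\nu_n,\nu)\longrightarrow\kappa_d\int\rho^{1-1/d}dx\quad\text{in probability}.
\]
\end{Theorem}

This applies to $C^2$ expanding maps and to $C^2$ volume-preserving Anosov diffeomorphisms of tori, which have towers with exponential tails and bounded densities. For a hyperbolic automorphism of $\R^2/{\mathbb Z}^2$, for instance, $\sqrt{n/\log n}\,W_1(\nu_n,\nu)$ tends to $1/(2\sqrt\pi r_*)$. If $\nu$ is singular, the theorem says only that $W_1(\nu_n,\nu)=o(a_n/n)$ in probability.

In the two other regimes, the limit is expressed through the limit of scalar Birkhoff sums. Consider the condition: there is a random element $\zeta$ of $\B$ such that
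\begin{equation}\label{fidi}
\frac1{b_n}\sum_{i=1}^n\big(\varphi\circ T^i-\nu(\varphi)\big)\to\zeta(\varphi)\quad\text{in distribution, for each }\varphi\in C^\infty(\T).
\end{equation}

\begin{Theorem}\label{crit}
Assume {\rm(N)}, and \eqref{tail} with $\gamma=1-1/d$. Then the sequence $(n/a_n)W_1(\nu_n,\nu)$ is tight. If \eqref{fidi} holds with $b_n=a_n$, it converges in distribution to $\Lambda_\rho(\zeta)$.
\end{Theorem}

\begin{Theorem}\label{super}
Assume \eqref{tail} with $\gamma\in(1-1/d,1)$. Then $n^{1-\gamma}(\nu_n-\nu)$ is tight in $\B$. If \eqref{fidi} holds with $b_n=n^\gamma$, then $n^{1-\gamma}W_1(\nu_n,\nu)$ converges in distribution to $\|\zeta\|$.
\end{Theorem}

Combined with \cite{GM}, Theorem \ref{sub} gives the higher-dimensional counterpart of the moment bounds of \cite{DM}. The critical exponent $2(1-\gamma)/\gamma$ of that paper becomes $d(1-\gamma)/\gamma$.

\begin{Corollary}\label{moments}
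Assume that the tower is expanding, that the values of $R$ have greatest common divisor $1$, and that \eqref{tail} holds with $\gamma<1-1/d$. Then \eqref{main} holds almost surely, and in ${\mathbb L}^p(\nu)$ for $1\le p<d(1-\gamma)/\gamma$. Moreover, for every $p\ge1$,
\[
\int W_1(\nu_n,\nu)^p\,d\nu\ll(a_n/n)^p+n^{-(1-\gamma)/\gamma}.
\]
\end{Corollary}

\subsection{Application to the stadium billiard}

Consider the billiard in a domain bounded by two unit half-circles and two parallel segments, of total length $P$. The collision map $T$ acts on the flat cylinder $(\R/P{\mathbb Z})\times[-\pi/2,\pi/2]$, with coordinates $(s,\vartheta)$, and preserves the probability $\nu$ with density $\rho=\cos\vartheta/(2P)$. Let $\nu_*$ be the uniform probability on the perpendicular collisions with the flat sides.

We use two known results. First, let $\mathcal X_0$ be the set of collisions with a half-circle whose previous collision is not on the same half-circle. The first return map to $\mathcal X_0$ has a Young tower with exponential tails, and the resulting tower for $T$ satisfies \eqref{tail} with $\gamma=1/2$; see \cite{Ma,BG,CZ}. Secondly, B\'alint and Gou\"ezel \cite{BG} proved \eqref{fidi} with $b_n=\sqrt{n\log n}$ and $\zeta=c_*Z(\nu_*-\nu)$, where $Z$ is a standard Gaussian variable and $c_*>0$ is an explicit constant depending on $P$.

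\begin{Corollary}\label{stadium}
For the stadium, $\sqrt{n/\log n}\;W_1(\nu_n,\nu)$ converges in distribution to
\[
\sup_{{\rm Lip}(\varphi)\le1}\Big\{c_*Z\big(\nu_*(\varphi)-\nu(\varphi)\big)+\iint\sqrt{\frac{\cos\vartheta}{2P}}\;v_2(\nabla\varphi)\,ds\,d\vartheta\Big\}.
\]
\end{Corollary}

\noindent{\bf Proof of Corollary \ref{stadium}.} Only (N) has to be checked. Take ${\mathcal N}=\{\vartheta\in\{0,\pm\pi/2\}\}$ and $\alpha=1/2$. Between two visits to $\mathcal X_0$, the orbit first moves along a half-circle, by steps of length $\pi-2|\vartheta|$. It then possibly bounces between the flat sides, advancing by $4|\tan\vartheta|$ between two hits of the same side. In each of these two runs, $|\vartheta|$ is constant.

For small $r$, a ball of radius $r$ centered at distance at least $\sqrt r$ from $\mathcal N$ is therefore visited at most three times. So we may take $H=3H_0$, where $H_0$ is the number of visits to $\mathcal X_0$ during an excursion of the tower. As $H_0$ has exponential tails and $R\in{\mathbb L}^{3/2}$, we get $\E(HR)<\infty$. $\lozenge$

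\subsection{Optimality of the threshold}

Let $T_\gamma$ be the map of \cite{LSV}, equal to $x(1+2^\gamma x^\gamma)$ on $[0,1/2)$ and to $2x-1$ on $[1/2,1]$. Let $T$ be the product of $T_\gamma$ and of $d-1$ doubling maps, acting on $[0,1]^d$. Take the first return to $(1/2,1]\times[0,1]^{d-1}$, and refine the set $\{R=k\}$ by the dyadic cubes of side $2^{-k}$ in the last coordinates. This gives an expanding tower satisfying \eqref{tail}. The invariant density is $O(x_1^{-\gamma})$, so ${\mathcal E}(\nu)<\infty$. On $[0,1/2)$ the first coordinate increases by at least $x_1^2$ at each step. Hence (N) holds with ${\mathcal N}=\{0\}\times[0,1]^{d-1}$, $\alpha=1/3$ and $H=2$.

Let $\gamma\ge1-1/d$. Write a smooth function as $\bar\varphi(x_1)+\varphi'$, where $\varphi'$ has zero mean in the last $d-1$ variables. The correlations of $\varphi'$ are $O(2^{-k})$, so its Birkhoff sums are $O(\sqrt n)$ in ${\mathbb L}^2$. Applying Gou\"ezel's limit theorem \cite{Go} to $\bar\varphi$, we obtain \eqref{fidi} with $\zeta=Z_\gamma(\nu_*-\nu)$. Here $\nu_*$ is the uniform probability on $\mathcal N$, and $Z_\gamma$ is a nondegenerate stable variable of index $1/\gamma$ (Gaussian if $\gamma=1/2$).

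Theorem \ref{crit} or \ref{super} thus applies. Since $\Lambda_\rho(\zeta)\ge\|\zeta\|$, the limit is an unbounded random variable. Consequently, in every dimension $d\ge2$, \eqref{main} holds for this family if and only if $\gamma<1-1/d$.

\subsection{Proofs of Theorems \ref{sub}, \ref{crit}, \ref{super} and of Corollary \ref{moments}}

We return to the notations of Section 2. The three theorems correspond to regimes (a), (b) and (c). Let $n'=[n/\bar R]$ and
\[
S_k=\sum_{0\le j<k}(\mu_j-R_j\nu)=\Sigma_k-\Sigma_k(\T)\nu .
\]
We first replace the orbit by a deterministic number of excursions.

\begin{Lemma}\label{time}
In the three regimes, $b_n^{-1}\|\sum_{0\le i<n}(\delta_{T^iy_0}-\nu)-S_{n'}\|\to0$ in probability.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{time}.} Choose $a<1$ with $b_n=o(n^a)$, and let $K=[n^a]$. By Theorem \ref{moment}, $R_0+\dots+R_{k-1}-k\bar R$ is $O(b_n)$ in probability for $k=n'\pm K$. So, with probability tending to $1$, time $n$ falls in an excursion whose index lies in $[n'-K,n'+K)$.

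Put $\|\xi\|'=\|\xi\|+|\xi(\T)|$, and let $\Sigma^*$ be the maximum of $\|\Sigma_J\|'$ over the initial segments $J$ of this interval. Each $R_j$ in the interval is at most $\bar R+2\Sigma^*$. On the above event, the norm in the lemma is therefore at most $C(1+\Sigma^*)$.

Take $l$ of order $\log n$ with $n\theta^l\to0$. Replacing $\mu_j-\lambda$ by $\mu_j^{(l)}-\E\mu_j^{(l)}$ changes all the sums by a total of $o(1)$ in ${\mathbb L}^1$. Split the indices into $3l$ residue classes. By (A1), for large $n$, the joint law of the variables in one class has a density between $1/2$ and $2$ with respect to the product of their laws. Under the product law, the norms of the partial sums form a submartingale. Its last term has mean $O(b_{2K})$, by Theorem \ref{moment}. Doob's inequality in each class gives, for $t>0$,
\[
\PP(\Sigma^*>tb_n)\le\frac{Cl^2b_{2K}}{tb_n}+o(1)\to0 .\qquad\lozenge
\]

\noindent{\bf Proof of Theorems \ref{sub}, \ref{crit} and \ref{super}.} Let $\xi_n=S_{n'}/b_n$. A point with law $\nu$ can be written $T^\ell y_0$, with $\ell<R_0$, under the probability $(R_0/\bar R)\PP$. The sums along the orbits of $y_0$ and of $T^\ell y_0$ differ by $O(R_0)$ in norm. By Lemma \ref{time} and absolute continuity, $nb_n^{-1}(\nu_n-\nu)-\xi_n$ tends to $0$ in probability. The tightness and approximation statements below are proved under $\PP$, and carry over in the same way.

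Fix $\varepsilon$. By Theorem \ref{moment}, $\|\xi_n*\eta_\varepsilon\|_1$ is bounded in probability. Convolution by $\eta_\varepsilon$ is compact from ${\mathbb L}^1$ to $\B$, so $(\xi_n*\sigma_\varepsilon)_n$ is tight in $\B$. In regime (a), it tends to $0$. Under \eqref{fidi}, it converges in distribution to $\zeta*\sigma_\varepsilon$ for the probability $(R_0/\bar R)\PP$, by the Cram\'er--Wold device and because smooth functions separate the points of $\B$.

In regime (c), Theorem \ref{moment} and \eqref{smooth} give
\[
\limsup_n\E\|\xi_n-\xi_n*\sigma_\varepsilon\|\le\Delta(0,\varepsilon)+C\varepsilon .
\]
This tends to $0$ with $\varepsilon$, and Theorem \ref{super} follows.

In regimes (a) and (b), write
\[
\xi_n=a_n^{-1}\Sigma_{n'}^{\le M}+\xi_n*\sigma_\varepsilon+a_n^{-1}\Big[\Sigma_{n'}^{>M}-\Sigma_{n'}^{>M}*\sigma_\varepsilon-\Sigma_{n'}^{\le M}*\sigma_\varepsilon-\Sigma_{n'}(\T)(\nu-\nu*\sigma_\varepsilon)\Big].
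\]
By \eqref{e2}, $\E\|\Sigma_{n'}^{\le M}*\sigma_\varepsilon\|=O(\sqrt n)$. So the upper limit of the expected norm of the last term is at most $\Delta(M,\varepsilon)+C\varepsilon$.

Let $\rho_M$ be the density of the absolutely continuous part of $\lambda^{\le M}/\bar R$. Since $a_{n'}/a_n\to\bar R^{-(1-1/d)}$, Theorem \ref{bounded} and the tightness of $\xi_n*\sigma_\varepsilon$ show that
\[
\|a_n^{-1}\Sigma_{n'}^{\le M}+\xi_n*\sigma_\varepsilon\|-\Lambda_{\rho_M}(\xi_n*\sigma_\varepsilon)\to0\quad\text{in probability}.
\]
Finally $|\Lambda_\rho-\Lambda_{\rho_M}|\le\kappa_d\int(\rho^{1-1/d}-\rho_M^{1-1/d})dx$, which tends to $0$ as $M\to\infty$. Hence, for every $t>0$,
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\PP\Big(\big|\,\|\xi_n\|-\Lambda_\rho(\xi_n*\sigma_\varepsilon)\big|>t\Big)=0 .
\]
The function $\Lambda_\rho$ is $1$-Lipschitz, and $\zeta*\sigma_\varepsilon\to\zeta$. This proves Theorem \ref{crit}, and also Theorem \ref{sub}, for which $\zeta=0$. $\lozenge$

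\medskip

\noindent{\bf Proof of Corollary \ref{moments}.} Expectations are now taken under $\nu$. Let $K$ be a function of $(T,\dots,T^n)$ which is $1$-Lipschitz in each variable. The concentration theorem of \cite{GM} implies that, for $p\ge1$ and $n\ge2$,
\begin{equation}\label{conc}
\E|K-\E K|^p\ll\big(n^{\max(1/2,\gamma)}\ell_n\big)^p+n^{p-(1-\gamma)/\gamma},
\end{equation}
where $\ell_n=1$ if $\gamma<1/2$ and $\ell_n=\log n$ otherwise. If $p<d(1-\gamma)/\gamma$, the right-hand side is $O(a_n^p(\log n)^{-p/2})$ for $d=2$, and $O(a_n^pn^{-c})$ with $c>0$ for $d\ge3$.

Apply this to $K_n=nW_1(\nu_n,\nu)$. By Theorem \ref{sub}, $\E K_n/a_n$ converges to the limit in \eqref{main}, and the assertions on moments follow.

Now choose $p$ with $d/(d-1)<p<d(1-\gamma)/\gamma$, and let $K_n^*=\max_{k\le n}K_k$. By a dyadic decomposition,
\[
\E K_{2^l}^*\le C\sum_{i\le l}2^{(l-i)/p}a_{2^i}\le Ca_{2^l}.
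\]
Let $n_k=[(1+\delta)^k]$ with $\delta\in(0,1)$. Apply \eqref{conc}, with $n=n_{k+1}$, to $K_{n_k}$ and to $K^*_{n_{k+1}-n_k}\circ T^{n_k}$. By the Borel--Cantelli lemma, both variables differ from their means by $o(a_{n_k})$ almost surely. The second one bounds $|K_n-K_{n_k}|$ for $n_k\le n\le n_{k+1}$, and for large $k$ its mean is at most $C\sqrt\delta\,a_{n_k}$. Letting $\delta\to0$ gives the almost sure convergence. $\lozenge$

\section{Appendix}

In Sections 5.1 and 5.2 we use the notations of Section 3, and set $\xi=\Sigma_n/a_n$. By Newton's theorem, $\kk*(\sigma_{r'}-\sigma_r)$ is the gradient of a smooth radial function supported in $B(0,2r)$, for $r'<r$. Let $F_S$ be the sum of the fields $\kk*(\sigma_{r'}-\sigma_r)*\xi$ over the components $[r',r]$ of $S$. Then $-\dv F_S=\xi_S$, and $F_S$ is the gradient of a smooth function on $\T$. Apply Lemma \ref{scales} to this function, with $D_s=\emptyset$, and use \eqref{e2}. This gives
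\begin{equation}\label{band}
\E\|\xi_S\|^2\le C\,\E\|F_S\|_2^2\le\frac{Cn}{a_n^2}\int_Ss^{1-d}ds .
\end{equation}
By \eqref{smooth} and \eqref{e2}, we also have
\begin{equation}\label{ends}
\E\|\xi-\xi*\sigma_r\|\le Crn/a_n,\qquad\E\|\xi*\sigma_{r_0}\|\to0 .
\end{equation}
For $u=0$, Items 2 and 3 of Proposition \ref{corr} will hold with $V=0$, since $F=0$.

\subsection{Proof of Proposition \ref{corr} for $d\ge3$}

Let $\mathcal K$ consist of the sequences $f_n=f(n^{1/d}\,\cdot)$, with $f\in C_c^\infty(\R^d,\R^m)$. By Lebesgue's differentiation theorem they are admissible, and $P_u$ is the law of $f*{\mathcal P}(0)$ when the centered Poisson process $\mathcal P$ has intensity $u$.

For a power $K$ of $2$, let $F_n=F_S$ with $S=[n^{-1/d}/K,Kn^{-1/d}]$. By homogeneity of $\kk$, this is the local field $f_n*\Sigma_n$ with $f=\kk*(\sigma_{1/K}-\sigma_K)$. By \eqref{band} and \eqref{ends},
\[
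\limsup_n\E\|\xi+\dv F_n\|\le C(K^{-1}+K^{1-d/2}).
\]
The part of $F_n$ coming from the scales $[sn^{-1/d},2sn^{-1/d}]$ has norm at most $Cs$ in ${\mathbb L}^1(\PP\otimes dx)$, and at most $Cs^{1-d/2}$ in ${\mathbb L}^2(\PP\otimes dx)$. Its ${\mathbb L}^q$-norm is thus at most $C\min(s^{1-d(1-1/q)},s^{1-d/2})$, which is summable over dyadic $s$. This proves Item 1 for large $K$.

Splitting $\kk-f$ into its parts near $0$ and near infinity, we get
\[
\E_u|F-F^\infty|\le C(uK^{-1}+\sqrt u\,K^{1-d/2}).
\]
So it suffices to prove Items 2 and 3 for $F^\infty$, with arbitrarily small errors. A dilation which changes the intensity from $1$ to $u$ multiplies $F^\infty$ by $u^{1-1/d}$. Hence we may assume that $u=1$.

If $p=\Psi(f*{\mathcal P})$ is a cylinder field, then $p_n=n^{-1/d}\Psi(f_n*\Sigma_n)$ tends uniformly to $0$, and $\nabla p_n$ is a local field with limit $\nabla p(0)$. This limit is centered, by stationarity. Approximating the maximizer in \eqref{vd} by such vectors in ${\mathbb L}^2$ proves Item 3.

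In the same way, each element of the linear span $\mathcal H$ of the vectors $\partial_jp(0)e_i-\partial_ip(0)e_j$ is the limit of a curl; here $(e_i)$ is the canonical basis. The constants, $\mathcal G$ and $\mathcal H$ are mutually orthogonal, by stationarity and integration by parts.

Their sum is dense in ${\mathbb L}^2$. Indeed, let $Z$ be orthogonal to $\mathcal G$ and $\mathcal H$. For a cylinder field $p$, the bounded smooth field $x\mapsto\E(Zp(x))$ has zero divergence and zero curl. It is harmonic, hence constant. Letting $x\to\infty$ and using the mixing of $\mathcal P$, we get $\E(Zp(0))=\E Z\,\E p(0)$. The variables $p(0)$ are dense in ${\mathbb L}^2$, so $Z$ is constant.

By the Hahn--Banach theorem, it follows that
\[
\inf_{V\in\mathcal H}\E|y+F^\infty+V|=\max\big\{\E((y+F^\infty)\cdot Z):|Z|\le1,\ Z\in\R^d\oplus{\mathcal G}\big\}=\Phi_1(y).
\]
This proves Item 2. $\lozenge$

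\subsection{Proof of Proposition \ref{corr} for $d=2$}

\noindent\emph{Bands of scales.} For a large integer $N$ and $1\le j\le N$, let
\[
r_j'=n^{-j/(2N)},\qquad r_j=n^{-(j-1+1/N)/(2N)},\qquad h=\frac{1-1/N}N .
\]
Then $\log(r_j/r_j')=(h/2)\log n$, and $r_j/r_i'\to0$ for $i<j$. Let $F_n=F_S$ with $S=\bigcup_j[r_j',r_j]$. The complement of $S$ in $[n^{-1/2},r_0]$ has logarithmic length at most $(\log n)/(2N)$. By \eqref{band} and \eqref{ends}, $\E\|F_n\|_2^2\le C$ and $\limsup\E\|\xi+\dv F_n\|\le CN^{-1/2}$. This proves Item 1 for large $N$.

\smallskip
\noindent\emph{Anisotropic kernels.} For a symmetric positive definite matrix $A$ with $\det A=1$, let
\[
\kk^A(y)=A^{1/2}\kk(A^{-1/2}y)=-\frac y{2\pi\,y\cdot A^{-1}y}.
\]
The integral over the unit circle of a function homogeneous of degree $-2$ is invariant under linear maps of determinant $1$. Hence $\kk^A$ and $\kk$ have the same flux through this circle, and
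\begin{equation}\label{circle}
\int_{S^1}\kk^A\otimes\kk^A=\frac A{4\pi},\qquad\int_{S^1}\kk\cdot A^{-1}\kk^A=\frac1{2\pi}.
\end{equation}
There are functions $s_A$ and $g_A$, smooth outside $0$ and homogeneous of degree $0$, such that
\[
\kk^A=\kk+\nabla^\perp s_A,\qquad A^{-1}\kk^A=\kk+\nabla g_A .
\]
The first one exists because $\kk^A-\kk$ is radial, homogeneous of degree $-1$ and has zero flux. The second one is $-(4\pi)^{-1}\log(y\cdot A^{-1}y/|y|^2)$. We take $s_{\rm Id}=0$.

Write $\kk*(\sigma_{r_j'}-\sigma_{r_j})=\nabla g_j$, with $g_j$ compactly supported. Let $\chi_j=\chi(\cdot/r_j)-\chi(\cdot/r_j')$, where $\chi$ is smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Set
\[
\kk_j^A=\nabla g_j+\nabla^\perp(\chi_js_A),\qquad g_j^A=g_j+\chi_jg_A .
\]
The kernels $\kk_j^A$ and $A\nabla g_j^A$ both differ from $\kk^A\one_{r_j'\le|y|\le r_j}$ by at most
\[
C(r_j')^{-1}\one_{|y|\le2r_j'}+Cr_j^{-1}\one_{|y|\le2r_j}.
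\]

Let $\mathcal K$ consist of the finite lists of kernels $\kk_j^A/a_n$ and $\nabla g_j^A/a_n$. They satisfy the first condition of admissibility. They tend uniformly to $0$, so in the second condition $e(t)$ may be replaced by $-t^2/2$. For almost every $x$, we have $|\lambda-\varrho(x)dy|(B(x,s))=o(s^2)$ as $s\to0$. At such a point, the square of the above error has a bounded integral against $\lambda$, which is negligible compared with $\log n$. The main terms are evaluated by summing over dyadic annuli.

Thus these sequences are admissible, with centered Gaussian limits whose covariance is proportional to $u$. Let $F_j^A$ be the limit of $\kk_j^A*\xi$. Then $\nabla g_j^A*\xi$ has limit $A^{-1}F_j^A$, the families $(F_j^A)_A$ are independent for different $j$, and $F=\sum_jF_j^{\rm Id}$. By scaling, it suffices to treat $u=8\pi$, with errors which are small uniformly in $y$ and $z$. For this value, \eqref{circle} gives
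\begin{equation}\label{cov}
\E(F_j^A\otimes F_j^A)=hA,\qquad\E(F_j^{\rm Id}\cdot A^{-1}F_j^A)=2h .
\end{equation}

\smallskip
\noindent\emph{Predictable sums.} Let $\mathcal A$ be a finite set of matrices as above, and let $\beta_{j,A}$ be bounded Borel functions of $(F_i^{A'})_{i<j,A'\in\mathcal A}$. We claim that
\begin{equation}\label{pred}
\sum_{j,A}\beta_{j,A}A^{-1}F_j^A\qquad\text{and}\qquad\sum_{j,A}\beta_{j,A}(F_j^A-F_j^{\rm Id})
\end{equation}
can be approximated in ${\mathbb L}^2$ by centered limits of gradients and of curls, respectively.

By independence, we may assume that the $\beta_{j,A}$ are smooth with compact support. Let
\[
p_n=\sum_{j,A}\beta_{j,A}\big((\kk_i^{A'}*\xi)_{i<j,A'}\big)\;g_j^A*\xi .
\]
We have $\|g_j^A\|_2\le Cr_j$ and $\|\nabla\kk_i^{A'}\|_2\le C/r_i'$. By Lemma \ref{L2}, the convolutions with $\xi$ satisfy the same bounds in ${\mathbb L}^2(\PP\otimes dx)$. So $p_n\to0$, and the terms of $\nabla p_n$ in which $\beta_{j,A}$ is differentiated are $O(r_j/r_{j-1}')=o(1)$ in ${\mathbb L}^1(\PP\otimes dx)$. The other terms form a local field whose limit is the first sum in \eqref{pred}. For the second sum, replace $g_j^A$ by $\chi_js_A$ and $\nabla$ by $\nabla^\perp$. This proves the claim.

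It remains to choose the weights. Let $v=\sqrt{8\pi}\,v_2$, so that $v^2\det D^2v=4$. Fix a small $\varepsilon>0$, and let $\tau_j=\varepsilon+(N-j)h$. For large $N$, $\tau_0\in[1,1+\varepsilon]$. Below, $o(1)$ refers to $N\to\infty$ and is uniform in the starting point.

\smallskip
\noindent\emph{Proof of Item 2.} Let $U(\tau,y)=\max_{|z|\le1}(y\cdot z+\sqrt\tau\,v(z))$, so that $U(1,\cdot)=\Phi_{8\pi}$. By Lemma \ref{ode}, the maximizer $z$ is interior and depends smoothly on $(\tau,y)$. Hence
\[
D^2U=\big(-\sqrt\tau\,D^2v(z)\big)^{-1},\qquad\partial_\tau U=\frac{v(z)}{2\sqrt\tau}=\sqrt{\det D^2U}.
\]
By the same lemma, these two functions tend to $0$ as $|y|\to\infty$. So they are bounded and uniformly continuous on $[\varepsilon,1+\varepsilon]\times\R^2$.

For a symmetric matrix $B\ge0$, one has $\inf_A\frac12\tr(AB)=\sqrt{\det B}$. By compactness, there is a finite set $\mathcal A$, independent of $N$, such that at each $(\tau,y)$ some $A\in\mathcal A$ satisfies $\frac12\tr(AD^2U)\le\partial_\tau U+\varepsilon$. Let $Y_0=y$ and $Y_j=Y_{j-1}+F_j^{A_j}$, where $A_j$ is so chosen at $(\tau_j,Y_{j-1})$. By Taylor's formula and \eqref{cov},
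\[
\E U(\tau_j,Y_j)\le\E U(\tau_{j-1},Y_{j-1})+h(\varepsilon+o(1)).
\]
Since $U(\varepsilon,y)\ge|y|$, summing over $j$ gives $\E|Y_N|\le\Phi_{8\pi}(y)+C\varepsilon+o(1)$. As $Y_N-y-F$ has the second form in \eqref{pred}, Item 2 follows.

\smallskip
\noindent\emph{Proof of Item 3.} Choose $\bar r<1$ such that $v\le\varepsilon$ for $|z|\ge\bar r$. If $|z|>\bar r$, take $V=0$. Otherwise, let $\tilde v$ be smooth on $\R^2$ and supported in the open unit disc, with $0\le\tilde v\le v$ there, and $\tilde v=v$ near $\{|z|\le\bar r\}$. Let $Q(\tau,z)=\sqrt\tau\,\tilde v(z)$. For $|z|\le\bar r$, we have
\[
t:=\partial_\tau Q=(\det D^2Q)^{-1/2}.
\]
After enlarging $\mathcal A$, independently of $N$, at each point of $[\varepsilon,1+\varepsilon]\times\{|z|\le\bar r\}$ there is $A\in\mathcal A$ with
\[
\tfrac12t^2\tr(-A^{-1}D^2Q)\le t+\varepsilon .
\]
Let $Z_0=z$ and $Z_j=Z_{j-1}+t_jA_j^{-1}F_j^{A_j}$, with $(t_j,A_j)$ so chosen at $(\tau_j,Z_{j-1})$. Stop at the first index $j_*$ such that $|Z_{j_*}|>\bar r$ or $j_*=N$, and put $t_j=0$ afterwards.

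By Taylor's formula and \eqref{cov}, for $j\le j_*$ the conditional mean of $Q(\tau_j,Z_j)-Q(\tau_{j-1},Z_{j-1})$ is at least $-h(2t_j+\varepsilon+o(1))$. Moreover $Q(\tau_{j_*},Z_{j_*})\le C\sqrt\varepsilon$ and $Q(\tau_0,z)\ge v(z)$. Using \eqref{cov} again, we get
\[
\E(F\cdot Z_N)=2h\,\E\sum_jt_j\ge v(z)-C\sqrt\varepsilon-o(1).
\]
Finally,
\[
\E(|Z_N|-1)_+^2\le\E\max_j|Z_j-Z_{j-1}|^2\le(C_\varepsilon Nh^2)^{1/2}=o(1).
\]
Since $\E|F|^2\le2$, we may replace $Z_N$ by $\Pi Z_N$ in the lower bound. As $Z_N-z$ has the first form in \eqref{pred}, Item 3 follows on taking $\varepsilon$ small and then $N$ large. $\lozenge$

\subsection{Proof of Lemma \ref{trunc}}

Lift $\varphi$ to $\R^d$. Let $g=(|\nabla\varphi|-1)_+$, and let $g^*$ be its Hardy--Littlewood maximal function. The set $\{g^*>\varepsilon^{d+1}\}$ has volume at most $C_\varepsilon\|g\|_1$ in $\T$. Take two points $x,y$ outside this set, at distance $D$, and let $B$ be the ball of radius $\varepsilon D$ around their midpoint. For $z\in B$,
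\[
|\varphi(x)-\varphi(z)|\le\Big(\frac12+\varepsilon\Big)D\Big(1+\int_0^1g(x+t(z-x))\,dt\Big).
\]
The average of $g(x+t(z-x))$ over $z\in B$ is at most $\varepsilon^{-d}g^*(x)\le\varepsilon$. The same holds for $y$. Hence
\[
|\varphi(x)-\varphi(y)|\le(1+2\varepsilon)(1+\varepsilon)D\le(1+4\varepsilon)D .
\]
We conclude by McShane's extension theorem on $\T$. $\lozenge$

\subsection{Proof of Lemma \ref{ode}}

With $w(r)=W(r^2)$, the equation becomes $W'(x)=-\frac12(\int_0^1W(tx)^{-2}dt)^{1/2}$. Picard iteration gives a unique local solution, which is smooth by differentiating this identity. It extends as long as it stays bounded away from $0$. Since $w'(r)\le-r$, the function $w$ reaches $0$ at some $r_*\le\sqrt2$.

The Hessian of $z\mapsto w(|z|)$ has eigenvalues $w'/r$ and $w''=r/(w^2w')$. Both are negative, and their product is $w^{-2}$. Rescaling gives the equation for $v_2$.

If $w'$ were bounded, then $w(r)\le C(r_*-r)$ and $w'(r)^2=2\int_0^rtw^{-2}dt$ would diverge. So the increasing function $|w'|$ tends to infinity. For $r\ge r_*/2$, since $|w'|$ is bounded below on $[r_*/2,r]$,
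\[
w'(r)^2\le C+C\int_{r_*/2}^r|w'|w^{-2}dt\le\frac C{w(r)} .
\]
Therefore $w^2|w'|\to0$, and $|w''|\to\infty$ as $r\to r_*$. $\lozenge$

\begin{thebibliography}{99}\small
\bibitem{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. \emph{Stoch. Dyn.} 1 (2001).
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, On optimal matchings. \emph{Combinatorica} 4 (1984).
\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan, A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{AGGT} V. Armegioiu, M. Goldman, F. Grotto and D. Trevisan, Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717.
\bibitem{BG} P. B\'alint and S. Gou\"ezel, Limit theorems in the stadium billiard. \emph{Comm. Math. Phys.} 263 (2006).
\bibitem{BB} F. Barthe and C. Bordenave, Combinatorial optimization over two random point sets. arXiv:1103.2734.
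\bibitem{Ch} J.-R. Chazottes, Fluctuations of observables in dynamical systems: from limit theorems to concentration inequalities. arXiv:1201.3833.
\bibitem{CC} J.-R. Chazottes and P. Collet, Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems. \emph{Ergodic Theory Dynam. Systems} 33 (2013).
\bibitem{CG} J.-R. Chazottes and S. Gou\"ezel, Optimal concentration inequalities for dynamical systems. \emph{Comm. Math. Phys.} 316 (2012).
\bibitem{CZ} N. Chernov and H.-K. Zhang, Improved estimates for correlations in billiards. \emph{Comm. Math. Phys.} 277 (2008).
\bibitem{CM} N. Clozeau and F. Mattesini, Annealed quantitative estimates for the quadratic 2D-discrete random matching problem. \emph{Probab. Theory Related Fields} (2024).
\bibitem{DM} J. Dedecker and F. Merlev\`ede, Moment bounds for dependent sequences in smooth Banach spaces. arXiv:1404.0563.
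\bibitem{DY} V. Dobri\'c and J. E. Yukich, Asymptotics for transportation cost in high dimensions. \emph{J. Theoret. Probab.} 8 (1995).
\bibitem{FV} N. Fleming-V\'azquez, Functional correlation bounds and optimal iterated moment bounds for slowly-mixing nonuniformly hyperbolic maps. arXiv:2106.06486.
\bibitem{FG} N. Fournier and A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure. arXiv:1312.2128.
\bibitem{GT} M. Goldman and D. Trevisan, Convergence of asymptotic costs for random Euclidean matching problems. \emph{Probab. Math. Phys.} 2 (2021).
\bibitem{Go} S. Gou\"ezel, Central limit theorem and stable laws for intermittent maps. \emph{Probab. Theory Related Fields} 128 (2004).
\bibitem{GM} S. Gou\"ezel and I. Melbourne, Moment bounds and concentration inequalities for slowly mixing dynamical systems. arXiv:1404.0645.
\bibitem{HWWM} W. Huang, R. Wang, Y. Wu and D. Meng, Exact endpoint asymptotics and almost-sure limits for uniform empirical measures in two dimensions. arXiv:2610.21070.
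\bibitem{HW} M. Huesmann and A. Wachtel, Asymptotic transportation cost of the optimal matching subject to different boundary conditions. arXiv:2611.17066.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{Kl} B. Kloeckner, Empirical measures: regularity is a counter-curse to dimensionality. arXiv:1802.04038.
\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, A probabilistic approach to intermittency. \emph{Ergodic Theory Dynam. Systems} 19 (1999).
\bibitem{Ma} R. Markarian, Billiards with polynomial decay of correlations. \emph{Ergodic Theory Dynam. Systems} 24 (2004).
\bibitem{Mu} S. M\"uller, A sharp version of Zhang's theorem on truncating sequences of gradients. \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{PS} F. P\`ene and B. Saussol, Poisson law for some non-uniformly hyperbolic dynamical systems with polynomial rate of mixing. \emph{Ergodic Theory Dynam. Systems} 36 (2016).
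\bibitem{Ri} A. Riekert, Convergence rates for empirical measures of Markov chains in dual and Wasserstein distances. arXiv:2101.06936.
\bibitem{Y98} L.-S. Young, Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} 147 (1998).
\bibitem{Y99} L.-S. Young, Recurrence times and rates of mixing. \emph{Israel J. Math.} 110 (1999).
\end{thebibliography}

\end{document}
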